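\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tran}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title[Sharp concentration of the regularized Laplacian]{Sparse random graphs: sharp concentration of the regularized Laplacian}
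\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a random graph on $n$ vertices with independent edges, and regularize it by adding $\tau/n$ to every entry of the adjacency matrix. We prove that, with high probability, its normalized Laplacian lies within $(1+\e)/\sqrt{\tau}+C_\e K/\tau$ of the Laplacian of the expected regularized graph. Here $K^2=\log n/\log(\ee/p)$, and $p\ge \ee/n$ bounds the edge probabilities, so $K$ is bounded when $p\le n^{-c}$. Nothing is assumed about the expected degrees. The leading constant and the order of the second term are both optimal. A more general form of the bound covers all $\tau\ge0$ and gives the sharp constant for unregularized graphs too. The proof combines a self-normalized inequality for random matrices with an analysis of low-degree polynomials in the edge variables.
\end{abstract}

\maketitle
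\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Spectral methods in network analysis work when the Laplacian of the observed graph is close to the Laplacian of the model behind it. Sparse graphs lack this property, and a standard remedy is to add a small constant to every entry of the adjacency matrix. Le, Levina and Vershynin \cite{LLV15} proved that the remedy works even for bounded expected degrees. Their estimate has since been improved, but the known bounds deteriorate for inhomogeneous graphs and involve unspecified constants. This paper gives a bound with the optimal leading constant, valid for all edge probabilities and any amount of regularization.

\subsection{How well does the Laplacian concentrate?}

Let $A$ be a symmetric matrix with non-negative entries and positive row sums $d_i$, and let $D=\diag(d_i)$. Its \emph{averaging operator} and normalized \emph{Laplacian} are
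$$
L(A)=D^{-1/2}AD^{-1/2},\qquad \LL(A)=I-L(A).
$$
In the operator norm, $\|L(A)\|=1$. We take for $A$ the adjacency matrix of the \emph{inhomogeneous Erd\H{o}s--R\'enyi graph} $G(n,(p_{ij}))$, whose edges appear independently with probabilities $p_{ij}$. Write $\bar A=\E A$, $\bar d_i=\E d_i$ and $\bar D=\diag(\bar d_i)$.

\begin{question}
How far is the Laplacian of a random graph, with or without regularization, from the Laplacian of its expectation?
\end{question}

\subsection{Dense graphs}

Let $d_0=\min_i\bar d_i$. Oliveira \cite{Ol} proved that $\|\LL(A)-\LL(\bar A)\|=O(\sqrt{\log n/d_0})$ with high probability. Lu and Peng \cite{LP} removed the logarithm for models of approximately low rank. If $\bar A$ has rank $k$ and $d_0\gg\max(k,\log^4n)$, they obtain
\begin{equation}\label{eq:LP}
\|\LL(A)-\LL(\bar A)\|\le\frac{2+\sqrt k+o(1)}{\sqrt{d_0}}.
\end{equation}
Deng, Ling and Strohmer \cite{DLS} gave a bound in terms of the smallest observed and expected degrees, which reaches degrees of order $\log n$. Much sparser graphs have small components, and their Laplacians do not concentrate.

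\subsection{Regularization of sparse graphs}

The regularization proposed in \cite{ACBL} replaces $A$ and $\bar A$ by
$$
A_\tau=A+\frac\tau n\one\one^\tran,\qquad \bar A_\tau=\bar A+\frac\tau n\one\one^\tran,
$$
where $\one$ is the all-ones vector. Every degree increases by $\tau$. (This $\tau$ is the $n\tau$ of \cite{LLV15}.) Let $d\ge\max(\ee,\max_{i,j}np_{ij})$. The main theorem of \cite{LLV15} states that, with probability at least $1-n^{-r}$,
\begin{equation}\label{eq:LLV}
\|\LL(A_\tau)-\LL(\bar A_\tau)\|\le Cr\Big(\frac d{d_0}\Big)^2\log^3(d)\Big(\frac1{\sqrt d}+\frac1{\sqrt\tau}\Big).
\end{equation}
The same authors \cite{LLV17} later obtained the bound $Cr^2\tau^{-1/2}(1+d/\tau)^{5/2}$ with probability $1-\ee^{-r}$, and asked for the true dependence on $\tau$. The best result we know of is due to Chen, Hu and Li \cite{CHL}, who improved this to
\begin{equation}\label{eq:CHL}
\|\LL(A_\tau)-\LL(\bar A_\tau)\|\le\frac{Cr^2}{\sqrt\tau}\Big(1+\frac d\tau\Big)^{1/2}.
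\end{equation}
This is informative only for $\tau\gg\sqrt d$, and a few hubs can make $d$ far larger than the typical degree.

\subsection{Sharp concentration after regularization}

We show that neither $d/\tau$ nor $d/d_0$ needs to appear. The following assumption only fixes notation, since one may always take $d=n$.

\begin{assumption}\label{as}
$A$ is a symmetric $n\times n$ random matrix, $n\ge3$, whose entries on and above the diagonal are independent Bernoulli variables with means $p_{ij}$. The number $d\in[\ee,n]$ satisfies $\max_{i,j}np_{ij}\le d$. For $r\in[1,\sqrt n]$, put
$$
K=\sqrt{\frac{r\log n}{\log(\ee n/d)}}.
$$
\end{assumption}

Note that $1\le K\le\sqrt{r\log d}$, and that $K\le\sqrt{r/c}$ if $d\le n^{1-c}$. Let $d_-$ and $d_+$ be the smallest and the largest of the $2n$ numbers $d_i,\bar d_i$.

\begin{theorem}[Sharp concentration of the Laplacian]\label{thm:main}
Let Assumption~\ref{as} hold and let $\e\in(0,1)$. With probability at least $1-n^{-r}$,
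\begin{equation}\label{eq:main}
\|\LL(A_\tau)-\LL(\bar A_\tau)\|\le\frac{1+\e}{\sqrt\tau}+\frac{C_\e K}{\tau}\quad\text{for all }\tau>0.
\end{equation}
More precisely, on the same event and for all $\tau\ge0$ with $d_-+\tau>0$,
\begin{equation}\label{eq:full}
\|\LL(A_\tau)-\LL(\bar A_\tau)\|\le(1+\e)\max_{d_-\le x\le d_+}\frac{2\sqrt x}{x+\tau}+\frac{C_\e K}{d_-+\tau}.
\end{equation}
The constant $C_\e$ depends on $\e$ only.
\end{theorem}

Since $2\sqrt{x\tau}\le x+\tau$, the second inequality implies the first. The first improves \eqref{eq:LLV} and \eqref{eq:CHL}; note that \eqref{eq:LLV} is vacuous for $r>\sqrt n$. For example, if all $p_{ij}\le n^{-c}$, a large constant $\tau$ gives concentration however uneven the expected degrees are.

\begin{remark}[No regularization]
If $d_0\gg\log n$, then $d_-=(1-o(1))d_0$ with high probability, and \eqref{eq:full} gives $\|\LL(A)-\LL(\bar A)\|\le(2+o(1))/\sqrt{d_0}$. This removes the rank from both the hypothesis and the conclusion of \eqref{eq:LP}.
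\end{remark}

Both terms in the theorem are needed.

\begin{proposition}[Optimality]\label{prop:opt}
Write $\Delta=\|\LL(A_\tau)-\LL(\bar A_\tau)\|$.
\begin{enumerate}[(i)]
\item For $G(n,a/n)$ with any fixed $a,\tau>0$, we have $\Delta\ge(1+\tau)^{-1/2}-o(1)$ with high probability.
\item If all $p_{ij}=d/n$ and $\log n\ll d\ll n$, then $\Delta\ge(2-o(1))\sqrt d/(d+\tau)$ for all $\tau\ge0$ with high probability.
\item For all $n,d,r$ as in Assumption~\ref{as} and all $\tau$ with $2\le K\le\tau$, there are $p_{ij}\le d/n$ such that $\Delta\ge K/(36\tau)$ with probability at least $n^{-r/2}$. For $r=1$ this probability tends to one as $n\to\infty$.
\end{enumerate}
\end{proposition}

Thus $\sqrt\tau\,\Delta\to1$ in probability for $G(n,a/n)$, if first $n\to\infty$ and then $\tau\to\infty$. We do not determine the limit for fixed $\tau$, nor whether $C_\e$ can be taken independent of $\e$.

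\subsection{Self-normalized concentration of the adjacency matrix}

The main ingredient compares a random matrix with its observed row norms. We write $\preceq$ for the positive semidefinite order.

\begin{theorem}[Self-normalized concentration]\label{thm:self}
Let $n,d,r,K$ be as in Assumption~\ref{as} and let $\e\in(0,1)$. Let $W$ be a symmetric $n\times n$ matrix with zero diagonal and independent mean zero entries above it, with $|W_{ij}|\le1$ and $\E W_{ij}^2\le d/n$. Put $V=\diag(\sum_jW_{ij}^2)$. With probability at least $1-n^{-10r}$,
$$
\pm W\preceq(1+\e)(sI+V/s)\quad\text{for all }s\ge C_\e K.
$$
\end{theorem}

For $W=A-\bar A$ one may replace $V$ by $D$ (Lemma~\ref{lem:event}). So if $J$ is the set of vertices of degree at most $d'$, then
$$
\|(A-\bar A)_{J\times J}\|\le(2+\e)\sqrt{d'}+C_\e K.
$$
This is a sharp form of the concentration on a core studied in \cite{FO,LLV15,LLV17}.

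Sharp bounds on $\|W\|$ are due to Bandeira and van Handel \cite{BvH}, Lata{\l}a, van Handel and Youssef \cite{LvHY}, and Benaych-Georges, Bordenave and Knowles \cite{BBK}. The last of these is closest to Theorem~\ref{thm:self}. Its Ihara--Bass argument gives an inequality of the same type when $s$ exceeds the non-backtracking spectral radius, which is bounded there by about $\max_i\bar d_i^{1/2}$. In Theorem~\ref{thm:self}, $s$ may be much smaller. The matrix $s^2I+D-sA$ is essentially the Bethe Hessian of \cite{SKZ}, whose relation to the regularized Laplacian was pointed out in \cite{DCT}.

Section~\ref{s:outline} describes the proof and Section~\ref{s:community} gives an application. Section~\ref{s:count} contains a counting lemma, and Section~\ref{s:self} proves Theorem~\ref{thm:self}. Section~\ref{s:degrees} obtains Theorem~\ref{thm:main} up to a constant factor, which Sections~\ref{s:linear} and~\ref{s:proof} remove. Section~\ref{s:last} proves the lower bounds and the application.

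\section{Outline of the argument}\label{s:outline}

Throughout, $C$ and $c$ are positive absolute constants, and subscripts indicate dependence on parameters. The $i$-th entry of a diagonal matrix $T$ is $T_i$. We put
$$
p=d/n,\qquad\lambda=\log(\ee/p),\qquad t=r\log n,
$$
so that $K^2=t/\lambda$, $1\le\lambda\le\log n$, $pt\le K^2$ and $t\le n$. For a random graph, let
$$
W=A-\bar A,\quad D_\tau=D+\tau I,\quad T=\bar D+\tau I,\quad R=T^{1/2}D_\tau^{-1/2},\quad\bar L=L(\bar A_\tau).
$$
The matrix $Q=T^{-1}\bar A_\tau=T^{-1/2}\bar LT^{1/2}$ is stochastic. As in \cite{LP,LLV17,CHL}, we start from
\begin{equation}\label{eq:split}
L(A_\tau)-\bar L=D_\tau^{-1/2}WD_\tau^{-1/2}+(R\bar LR-\bar L).
\end{equation}

\subsection{Fluctuation of the edges}

Theorem~\ref{thm:self} with $s=\sqrt\tau$ bounds the first term by about $1/\sqrt\tau$. We prove that theorem by the trace method of F\"uredi and Koml\'os \cite{FK}, keeping the random normalization inside the trace. The tree-like parts of a walk can then be summed for each realization of $W$, with no loss and no assumption on the degrees. What remains is a walk without leaves, which pays a factor $p$ for each independent cycle. Edges traversed once no longer have mean zero, and need a separate estimate.

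\subsection{Fluctuation of the degrees}

The second term in \eqref{eq:split} is controlled by local averages of $(\sqrt{d_j}-\sqrt{\bar d_j})^2$. It can be of the same order as the first, so the triangle inequality loses the sharp constant.

To recover the constant, we observe that an outlying eigenvector of \eqref{eq:split} must correlate with the second term. It therefore suffices to apply a fixed power of \eqref{eq:split} to a linearized version of that term, and to show that the norm does not grow. The result is close to a polynomial of bounded degree in the edge variables. We bound it in mean square by an orthogonal expansion, and then show that its Gram matrix concentrates.

\section{Community detection in sparse networks}\label{s:community}

Consider a degree-corrected block model with two communities. Vertex $i$ has a label $c_i=\pm1$ and a weight $\theta_i>0$, and the two communities have the same list of weights. Let $\bar\theta$ be the average weight, let $\psi\in(0,1]$, and suppose that
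$$
p_{ij}=(1+\psi c_ic_j)\frac{\theta_i\theta_j}{n\bar\theta}.
$$
Then $\bar d_i=\theta_i$. Equal weights give the model $G(n,\frac an,\frac bn)$ treated in \cite{LLV15,LLV17}, for which $\psi^2\bar\theta=(a-b)^2/(2(a+b))$. For block models with equal expected degrees, the Bethe Hessian has been analyzed down to the Kesten--Stigum threshold \cite{SZ,DM}. For general weights and $\tau$ of order $\bar\theta$, the analysis of \cite{QR} needs $\bar\theta\gtrsim\log n$, while \eqref{eq:CHL} needs $\bar\theta^{3/2}\gg\max_i\theta_i$.

\begin{corollary}[Communities with uneven degrees]\label{cor:community}
Let this model satisfy Assumption~\ref{as}, let $\e\in(0,1)$, and suppose that $\psi^2\bar\theta\ge CK^2\e^{-2}$. With probability at least $1-n^{-r}$, the following holds for all $\tau\in[\bar\theta/2,2\bar\theta]$. The unit vector $\bar v$ proportional to $(c_i\theta_i/\sqrt{\theta_i+\tau})_{i\le n}$ lies within distance $\e$ of the span of the eigenvectors for the three smallest eigenvalues of $\LL(A_\tau)$.
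\end{corollary}

The signs of $\bar v$ are the labels. The corollary allows a bounded average degree together with weights as large as $n^{1/2-c}$, and $\tau$ may depend on the data.

\section{Counting closed walks}\label{s:count}

A \emph{closed walk} of length $\ell$ is a sequence $\gamma=(\gamma_0,\dots,\gamma_\ell)$ with $\gamma_\ell=\gamma_0$ and $\gamma_j\ne\gamma_{j+1}$. Its \emph{graph} is the simple graph formed by its vertices and steps. Let $k_e$ be the number of steps along the edge $e$, and $k_u$ the number of steps leaving the vertex $u$. An edge is \emph{single} if $k_e=1$. The \emph{rank} and the \emph{excess} of $\gamma$ are
$$
g=\#\text{edges}-\#\text{vertices}+1,\qquad m=\sum_e(k_e-2)_+.
$$
A \emph{shape} is a closed walk considered up to renaming of the vertices.

\begin{lemma}[Counting shapes]\label{lem:count}
Let $\mathcal S$ be a set of shapes of length $\ell\ge2$, rank $g$ and excess $m$, whose graphs have adjacency matrices of norm at most $\rho$. Then
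$$
\sum_{\gamma\in\mathcal S}\ \prod_{uv\text{ single}}\sqrt{\deg u\,\deg v}\le C^\ell\ell^g\rho^m.
$$
In particular, there are at most $C^\ell\ell^{g+m/2}$ shapes of length $\ell$, rank $g$ and excess $m$.
\end{lemma}

\begin{proof}
Fix the number $\nu\le\ell$ of vertices, so that there are $f=\nu+g-1\le\ell$ edges. Each shape has $\nu!$ representatives with vertex set $[\nu]$. Consider the representatives with a given graph, a given starting vertex $o$, and a given set of $m$ times at which an edge is used for the third or a later time.

Let $B$ be the adjacency matrix of the graph. Put $M_j=B/\rho$ at those $m$ times and $M_j=L(B)$ at all other times. These matrices have non-negative entries and norm at most one, so $(M_1\cdots M_\ell)_{oo}\le1$. Each of our walks contributes
$$
\rho^{-m}\prod_u(\deg u)^{-\deg u}\prod_{uv\text{ single}}\sqrt{\deg u\,\deg v}
$$
to this entry. Hence their total weight is at most $\rho^m\prod_u(\deg u)^{\deg u}\le\rho^m\ee^{2f}\prod_u(\deg u)!$.

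By pairing half-edges, at most $(2f)^f/\prod_u(\deg u)!$ graphs have a given degree sequence. There are at most $4^f$ degree sequences, and at most $\ell2^\ell$ choices of $o$ and the times. So the shapes with $\nu$ vertices contribute at most $C^\ell\rho^m(2f)^f/\nu!$. Since $(2f)^\nu/\nu!\le\ee^{2f}$, the first claim follows. For the second, take $\rho=\sqrt{2\ell}$, which bounds the Frobenius norm of $B$.
\end{proof}

\section{Self-normalized concentration, and proof of Theorem~\ref{thm:self}}\label{s:self}

Fix $s\ge C_\e K$; in particular $s\ge2/\e$. Put
$$
H=W/s,\qquad w_{uv}=H_{uv}^2\le s^{-2},\qquad\Lambda_u=1+\e+\sum_vw_{uv},
$$
and let $N=(\Lambda+\e I)^{-1/2}H(\Lambda+\e I)^{-1/2}$. For even $\ell$,
$$
\tr N^\ell=\sum_\gamma N(\gamma),\qquad N(\gamma)=\prod_eH_e^{k_e}\prod_u(\Lambda_u+\e)^{-k_u},
$$
where $\gamma$ runs over the closed walks of length $\ell$ in $[n]$.

\subsection{Single edges}

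If $g\ge1$, repeated deletion of leaves from the graph of $\gamma$ leaves a connected graph of rank $g$ and minimal degree at least two, the \emph{skeleton}. In this section $\deg$ denotes the degree in the skeleton. We have
\begin{equation}\label{eq:euler}
\sum_u(\deg u-2)=2g-2,
\end{equation}
so $\deg u\le2g$. A closed walk crosses a bridge an even number of times, so all single edges lie in the skeleton. For a single edge $e=uv$, put $a_e=1$ if $\deg u=\deg v=2$, and $a_e=\sqrt{\deg u\deg v/\e}$ otherwise. Let $a(\gamma)$ be the product of these numbers.

\begin{lemma}[Single edges]\label{lem:single}
For every closed walk $\gamma$ of length $\ell$,
$$
|\E N(\gamma)|\le\ee^{2g\ell/s^2}a(\gamma)\,\E\prod_{k_e=1}w_e\prod_{k_e\ge2}|H_e|^{k_e}\prod_u\Lambda_u^{-k_u}.
$$
\end{lemma}

\begin{proof}
Let $\Lambda_u^\circ\ge1$ be $\Lambda_u$ with the terms $w_e$ of the single edges removed. For each vertex of $\gamma$, write
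$$
(\Lambda_u+\e)^{-k_u}=\int_0^\infty\ee^{-z_u(\Lambda_u+\e)}\frac{z_u^{k_u-1}}{(k_u-1)!}\,dz_u.
$$
For fixed $(z_u)$, a single edge $e=uv$ enters the integrand only through the independent factor $H_e\ee^{-zw_e}$, where $z=z_u+z_v$. Since $\E H_e=0$, we may replace this factor by $H_e(\ee^{-zw_e}-1)$. As $1-\ee^{-x}\le\min(x,\sqrt x)$,
$$
|H_e(\ee^{-zw_e}-1)|\le w_e\min(z/s,\sqrt z)\le a_ew_e\exp\Big(\frac{\e z_u}{\deg u}+\frac{\e z_v}{\deg v}\Big).
$$
The last step holds because $z$ is at most $\e^{-1}\max(\deg u,\deg v)$ times the exponential, and $s\ge2/\e$.

The product of these exponentials over all single edges is at most $\exp(\e\sum_uz_u)$. Integration therefore produces $\prod_u(\Lambda_u^\circ)^{-k_u}$. Finally, $\Lambda_u\le\Lambda_u^\circ+2g/s^2\le\ee^{2g/s^2}\Lambda_u^\circ$ and $\sum_uk_u=\ell$.
\end{proof}

\subsection{Summing over trees}

Define $x_u^{(0)}=0$ and
$$
\frac1{x_u^{(j+1)}}=\Lambda_u-\sum_vw_{uv}x_v^{(j)}=1+\e+\sum_vw_{uv}\big(1-x_v^{(j)}\big).
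$$
By induction, $x_u^{(j)}$ is at most $1/(1+\e)$, increases with $j$, and is a non-increasing function of each $w_e$. Let $x_u$ be its limit and let $\phi_u=1-x_u\ge\e/2$. Then
\begin{equation}\label{eq:fixed}
\Lambda_ux_u\le2/\e,\qquad\sum_vx_uw_{uv}\phi_v=1-(1+\e)x_u\le\phi_u.
\end{equation}

Consider the closed walks $(u_0,\dots,u_h)$ from $u$, of any length $h\ge0$, whose graphs are trees. Give such a walk the weight $\prod_{i<h}|H_{u_iu_{i+1}}|\prod_{i\le h}\Lambda_{u_i}^{-1}$. Their total weight is at most $x_u$. Indeed, split a walk into its excursions from $u$. By induction on $j$, the walks on trees of height at most $j$ have total weight at most
$$
\Lambda_u^{-1}\sum_{i\ge0}\Big(\Lambda_u^{-1}\sum_vw_{uv}x_v^{(j)}\Big)^i=x_u^{(j+1)}.
$$

It follows that the walks of rank zero contribute at most $\sum_u\Lambda_ux_u\le2n/\e$ to $\tr N^\ell$. A walk of positive rank can be rotated so that its last step lies in the skeleton, which costs a factor $\ell$. Its steps in the skeleton then form a \emph{leafless} closed walk, that is, one whose graph has minimal degree at least two. This walk has the same rank, the same single edges and the same $a(\gamma)$. The original walk is recovered by inserting a closed walk on a tree before each step. Summing the bound of Lemma~\ref{lem:single} over all insertions, and using $|H_e|^{k_e}\le w_es^{2-k_e}$ for $k_e\ge2$, we get
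\begin{equation}\label{eq:leafless}
\E\tr N^\ell\le\frac{2n}\e+\ell\sum_\gamma\ee^{2g\ell/s^2}a(\gamma)s^{-m}\,\E\prod_ew_e\prod_ux_u^{k_u}.
\end{equation}
Here $\gamma$ runs over the leafless closed walks of length at most $\ell$.

\subsection{Summing over labels}

\begin{lemma}[One shape]\label{lem:labels}
The sum of $\E\prod_ew_e\prod_ux_u^{k_u}$ over all walks of a given leafless shape of rank $g$ is at most $n\big(4p/(\e s)^2\big)^g$.
\end{lemma}

\begin{proof}
The steps that enter a new vertex form a spanning tree $\mathcal T$, directed away from $\gamma_0$. The product $\prod_ux_u^{k_u}$ is non-increasing in each $w_e$. By independence and Chebyshev's association inequality, we may replace $w_e$ by $p/s^2\ge\E w_e$ for each of the $g$ edges outside $\mathcal T$.

A vertex $u$ has at most $k_u$ children in $\mathcal T$. So the remaining product is at most
$$
\prod_{(u,v)\in\mathcal T}x_uw_{uv}=\prod_{(u,v)\in\mathcal T}\frac{x_uw_{uv}\phi_v}{\phi_u}\prod_{(u,v)\in\mathcal T}\frac{\phi_u}{\phi_v}.
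$$
In the last product only childless vertices have a negative exponent. Each of them meets an edge outside $\mathcal T$, so this product is at most $(2/\e)^{2g}$. By \eqref{eq:fixed}, the first product on the right sums to at most $n$ over all labelings, if we sum from the leaves to the root.
\end{proof}

\subsection{Summing over shapes}

We shorten long paths, in the spirit of the reduction of walks in \cite{Fr,BBK}. Call a vertex of a leafless shape \emph{special} if it is the starting vertex, or has degree at least three, or the walk reverses there (it equals $\gamma_j$ for some $j$ with $\gamma_{j-1}=\gamma_{j+1}$). The special vertices cut the graph into paths, possibly closed, which we call \emph{chains}. The walk always runs through a chain from end to end.

Shorten every chain with more than three edges to three edges, and call the resulting shape \emph{reduced}. Its graph is still simple and leafless. The special vertices, the rank and $a(\gamma)$ are unchanged, and the excess does not increase.

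\begin{lemma}[Reduced shapes]\label{lem:reduced}
The sum of $a(\gamma)$ over the reduced shapes of rank $g$ and excess $m$ is at most $\e^{-3g}(Cg)^{g+m/2}$. Each of them arises from at most $\e^{-4g-2m}(1+\e)^\ell$ leafless shapes of length at most $\ell$.
\end{lemma}

\begin{proof}
We count the special vertices. There is one starting vertex, there are at most $2g-2$ vertices of degree at least three by \eqref{eq:euler}, and at most $2m$ vertices lie on edges with $k_e\ge3$. Any other special vertex has two edges, each used at most twice. The reversal exhausts one of them, so the walk never passes from one to the other. Splitting every such vertex into two leaves thus keeps the graph connected. Each splitting lowers the rank by one, so there are at most $g$ such vertices.

The number $b$ of chains equals the number of special vertices plus $g-1$, so $b\le4g+2m$. A leafless shape is determined by its reduction and the lengths of its chains. This leaves at most $\binom\ell b\le\e^{-b}(1+\e)^\ell$ possibilities, which proves the second claim.

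A reduced shape has length $\ell'\le6b+m\le24g+13m$. By \eqref{eq:euler}, at most $6g$ of its edges meet a vertex of degree at least three. Hence its adjacency matrix has norm at most $2+\sqrt{12g}\le6\sqrt g$, and $a(\gamma)\le\e^{-3g}\prod_{uv\text{ single}}\sqrt{\deg u\deg v}$. Apply Lemma~\ref{lem:count}, use $(\ell')^g\le g^g\ee^{\ell'}$, and sum over $\ell'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:self}]
By \eqref{eq:leafless} and Lemmas~\ref{lem:labels} and~\ref{lem:reduced},
$$
\E\tr N^\ell\le\frac{2n}\e+n\ell(1+\e)^\ell\sum_{\substack{g\ge1,\ m\ge0\\ g+m\le\ell}}\Big(\frac{Cg}{\e^9s^2}\Big)^{g+m/2}p^g\,\ee^{2g\ell/s^2}.
$$
Suppose that $2/\e\le\ell\le c\e^9s^2\lambda$. Since $p=\ee^{1-\lambda}$, we have $p^g\ee^{2g\ell/s^2}\le\ee^g\ee^{-\lambda g/2}$. For $j=g+m/2\le\ell$, we have $g^j\ee^{-\lambda g/2}\le(j/\lambda)^j\le(\ell/\lambda)^j$. If $c$ is small, the general term of the sum is therefore at most $4^{-g-m/2}$, and the sum is at most one. Thus
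$$
\E\tr N^\ell\le2n\ell(1+\e)^\ell\le2n\e^{-1}(1+\e)^{2\ell}.
$$
Choose an even $\ell$ with $2/\e\le\ell\le C'_\e t$ and $2n\e^{-1}(1+\e)^{-\ell}\le n^{-11r}$. This choice is allowed because $s^2\lambda\ge C_\e^2t$. By Markov's inequality, $\|N\|\le(1+\e)^3$ with probability at least $1-n^{-11r}$, and then
$$
\pm W\preceq(1+\e)^3(1+2\e)(sI+V/s).
$$
Take a union bound over the integers $s\in[C_\e K,n]$. Rounding a real $s$ up costs another factor $1+\e$, and for $s\ge n$ the claim is trivial since $\|W\|\le n$. It remains to rescale $\e$.
\end{proof}

\section{Concentration of degrees, and a first bound for the Laplacian}\label{s:degrees}

From now on $W=A-\bar A$. We assume that $p_{ii}=0$ until the last step in the proof of Theorem~\ref{thm:main}. Put $h_i=\sqrt{d_i}-\sqrt{\bar d_i}$.

\begin{lemma}[A typical event]\label{lem:event}
For $\e\in(0,1)$, there is an event $\EE$ of probability at least $1-3n^{-10r}$ on which
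\begin{equation}\label{eq:bethe}
\pm W\preceq(1+\e)(sI+D/s)\quad\text{for all }s\ge C_\e K
\end{equation}
and, for all $i$,
\begin{equation}\label{eq:h}
h_i^2\le Ct,\qquad\sum_jp_{ij}h_j^2\le C(\bar d_i+K^2),\qquad\sum_jh_j^2\le Cn.
\end{equation}
\end{lemma}

\begin{proof}
We have $V_i-d_i=\sum_jp_{ij}(p_{ij}-2A_{ij})$. For $x=p_{ij}/p\in[0,1]$, we have $\E\ee^{-xA_{ij}}\le\ee^{-xp_{ij}/2}$. Hence $\E\exp((V_i-d_i)/(2p))\le1$, and $V_i\le d_i+24K^2$ with probability at least $1-\ee^{-12t}$. If this holds for all $i$, then \eqref{eq:bethe} follows from Theorem~\ref{thm:self} with $\e/3$ in place of $\e$.

Let $S$ be a sum of independent Bernoulli variables, with mean $\mu$. Chernoff's inequality and the bound $y\log(y/\mu)-y+\mu\ge(\sqrt y-\sqrt\mu)^2$ give $\mathbb P\{|\sqrt S-\sqrt\mu|\ge x\}\le2\ee^{-x^2}$. By integration and Jensen's inequality,
$$
\E\exp\big(a(\sqrt S-\sqrt\mu)^2/2\big)\le3^a\quad\text{for }a\in[0,1].
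$$
As in \cite{LLV15}, split $d_j$ into the sums of $A_{ij}$ over $i<j$ and over $i>j$, and define $h_j'$ and $h_j''$ from these two sums. Each of the families $(h_j')$ and $(h_j'')$ is independent. By the triangle inequality in $\mathbb R^2$, $h_j^2\le(h_j')^2+(h_j'')^2$. So for $a_j\in[0,1]$, the Cauchy--Schwarz inequality gives $\E\exp(\frac14\sum_ja_jh_j^2)\le3^{\sum_ja_j}$. Thus
$$
\sum_ja_jh_j^2\le5\sum_ja_j+48t
$$
with probability at least $1-\ee^{-12t}$. Apply this with $a_j=1_{\{j=i\}}$, with $a_j=p_{ij}/p$ and with $a_j=1$, and take a union bound.
\end{proof}

Let $\delta=d_-+\tau>0$, and let $d_*$ be the point of $[d_-,d_+]$ closest to $\tau$. The maximum in \eqref{eq:full} is attained at $x=d_*$. Since $d_*=\min(d_+,\max(d_-,\tau))$,
\begin{equation}\label{eq:dstar}
\min(\delta,d_+)\le2d_*,\qquad d_*+\tau\le2\delta.
\end{equation}

\begin{lemma}[Fluctuation of the degrees]\label{lem:degree}
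On $\EE$, both $\|(R-I)\bar L\|^2$ and $\|(R-I)\bar L(R-I)\|$ are at most $C(d_*+K^2)/\delta^2$.
\end{lemma}

\begin{proof}
The two quantities are the spectral radii of $Q(R-I)^2Q$ and $Q(R-I)^2$. These matrices have non-negative entries, and their row sums are $\sum_jQ_{ij}(R_j-1)^2$. Now
$$
|R_j-1|=\frac{|h_j|}{\sqrt{d_j+\tau}}\cdot\frac{\sqrt{d_j}+\sqrt{\bar d_j}}{\sqrt{d_j+\tau}+\sqrt{\bar d_j+\tau}}\le|h_j|\frac{\sqrt{\min(\delta,d_+)}}\delta,
$$
and $\sum_jQ_{ij}h_j^2\le C(1+K^2/\delta)$ by \eqref{eq:h}. The claim follows from \eqref{eq:dstar}.
\end{proof}

\begin{proposition}[Concentration up to a constant]\label{prop:crude}
On $\EE$, for all $\tau\ge0$ with $\delta>0$,
$$
\|L(A_\tau)-\bar L\|\le C_\e(\sqrt{d_*}+K)/\delta.
$$
\end{proposition}

\begin{proof}
The left side is at most two, so we may assume $\sqrt{d_*}+K\le\delta$. The second term in \eqref{eq:split} equals
\begin{equation}\label{eq:R}
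R\bar LR-\bar L=(R-I)\bar L+\bar L(R-I)+(R-I)\bar L(R-I),
\end{equation}
and is bounded by Lemma~\ref{lem:degree}. For the first term, apply \eqref{eq:bethe} with $s=\max(\sqrt{d_*},C_\e K)$. By \eqref{eq:dstar}, its norm is at most
$$
2\max_i\frac{s+d_i/s}{d_i+\tau}\le\frac{2s}\delta+\frac{2\min(\delta,d_+)}{s\delta}\le\frac{6s}\delta,
$$
as required.
\end{proof}

\section{The linearized Laplacian}\label{s:linear}

\subsection{Setting}

Fix deterministic $\tau\ge0$ and $s\ge2K$ such that the event $\{d_*=s^2\}$ has positive probability. Put
$$
\beta=\frac{2s}{s^2+\tau}\le\frac2s,\qquad\kappa=\frac Ks.
$$
Then $n\ge s^2\ge\kappa^{-2}$ and $t/s^2=\kappa^2\lambda$. In this section and the next, $k\ge1$ is an integer, and $o(1)$ denotes a quantity bounded by a function of $\kappa$ and $k$ alone that tends to zero as $\kappa\to0$ with $k$ fixed.

If $d_*=s^2$, then every $x\in[d_-,d_+]$ satisfies
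\begin{equation}\label{eq:tangent}
\beta(x+\tau)-\Big(s+\frac xs\Big)=\frac{(x-s^2)(s^2-\tau)}{s(s^2+\tau)}\ge0.
\end{equation}
Also, $d_*<\tau$ forces $d_*=d_+$. So we have the deterministic facts
\begin{equation}\label{eq:facts}
\beta T_i\ge s+\bar d_i/s,\qquad T_i\ge s^2/2,\qquad\min\big(\tau,\max_i\bar d_i\big)\le s^2.
\end{equation}

Define
$$
X=\beta^{-1}T^{-1/2}WT^{-1/2},\quad Z=(\beta T)^{-1}(D-\bar D),\quad Y_0=X-\tfrac12(Z\bar L+\bar LZ).
$$
The matrix $Y_0$ is the part of $\beta^{-1}(L(A_\tau)-\bar L)$ that is linear in $W$. The error of linearization will be measured by the diagonal matrix $\Theta$ with entries
$$
\Theta_i=\omega_i\beta Z_i,\qquad\omega_i=\min(2T_i/s^2,\,C_0\lambda)^{1/2}.
$$
Here $C_0$ is an absolute constant chosen so that
\begin{equation}\label{eq:omega}
R_i\le\omega_i\quad\text{on }\EE\cap\{d_*=s^2\}.
\end{equation}
This is possible because, on that event, $d_i+\tau\ge s^2/2$ by \eqref{eq:tangent} and $\bar d_i\le2d_i+Ct$ by \eqref{eq:h}.

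\subsection{Polynomials of low degree}

A random vector has \emph{degree at most $k$} if its coordinates are polynomials of degree at most $k$ in the variables $W_e$. Write $\|y\|_{L^2}^2=\E\|y\|^2$ and $\sigma_e=\E W_e^2$, and ignore the edges with $\sigma_e=0$. The main term in the next lemma is the expression in Lehner's formula \cite{Leh}, and the Frobenius condition is that of Bandeira, Boedihardjo and van Handel \cite{BBvH}.

\begin{lemma}[Quadratic forms in low degree]\label{lem:low}
Let $M=\sum_eW_eB_e$, where the $B_e$ are deterministic symmetric matrices with $\|B_e\|\le v$ and $\|\sum_ea_e\sqrt{\sigma_e}B_e\|_F\le v\|a\|$ for all vectors $a$. Let $G$ be deterministic and positive definite. If $y$ has degree at most $k$, then
$$
|\E y^\tran My|\le\E y^\tran\Big(G^{-1}+\sum_e\sigma_eB_eGB_e\Big)y+k(v+v^2\|G\|)\|y\|_{L^2}^2.
$$
\end{lemma}

\begin{proof}
Expand $y=\sum_{|F|\le k}y_F\chi_F$ in the orthonormal basis $\chi_F=\prod_{e\in F}W_e/\sqrt{\sigma_e}$. Since $W_e^2=\sigma_e+(1-2p_e)W_e$,
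$$
\E y^\tran My=2\sum_F\ip{y_F}{u_F}+\sum_F\sum_{e\in F}(1-2p_e)\,y_F^\tran B_ey_F,
$$
where $u_F=\sum_{e\in F}\sqrt{\sigma_e}B_ey_{F\setminus e}$. The double sum is at most $kv\|y\|_{L^2}^2$ in absolute value. Next, $2|\ip{y_F}{u_F}|\le y_F^\tran G^{-1}y_F+\|G^{1/2}u_F\|^2$. With $P_e=\sqrt{\sigma_e}G^{1/2}B_e$,
$$
\sum_F\|G^{1/2}u_F\|^2\le\sum_F\sum_e\|P_ey_F\|^2+\sum_J\sum_{e,f\notin J}\ip{P_ey_{J\cup f}}{P_fy_{J\cup e}},
$$
since the terms added on the right are non-negative. The first sum equals $\E y^\tran(\sum_e\sigma_eB_eGB_e)y$. For fixed $J$, put $S_j=\sum_{e\notin J}y_{J\cup e}(j)P_e$. The sum over $e,f$ equals
$$
\sum_{a,i,j}S_j(a,i)S_i(a,j)\le\sum_j\|S_j\|_F^2\le v^2\|G\|\sum_{e\notin J}\|y_{J\cup e}\|^2.
$$
Summing over $J$ counts each $\|y_F\|^2$ at most $k$ times.
\end{proof}

\begin{lemma}[The linearized Laplacian in low degree]\label{lem:Y0}
If $x$ has degree at most $k$, then
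\begin{gather*}
\|Y_0x\|_{L^2}\le(1+Ck/s)\|x\|_{L^2},\\
\|Zx\|_{L^2}+\|Xx\|_{L^2}+s\|\Theta x\|_{L^2}\le Ck\|x\|_{L^2}.
\end{gather*}
\end{lemma}

\begin{proof}
Each of the four matrices acts on $L^2$ as a self-adjoint operator and raises the degree by at most one. So it suffices to bound their quadratic forms in degree at most $k+1$.

Apply Lemma~\ref{lem:low} in dimension one to $(d_i-\bar d_i)/\sqrt{\bar d_i+1}$, with $v=G=1$. By \eqref{eq:facts}, $\sqrt{\bar d_i+1}\le\beta T_i$ and $\omega_i\sqrt{\bar d_i+1}\le2T_i/s$. This gives the bounds for $Z$ and $\Theta$. The bound for $X$ follows from those for $Z$ and $Y_0$, so it remains to treat $Y_0$.

\emph{Step 1: the coefficients.} We have $Y_0=(\beta T)^{-1/2}M(\beta T)^{-1/2}$, where
$$
M=W-\tfrac12\big((D-\bar D)Q+Q^\tran(D-\bar D)\big)=\sum_eW_eB_e.
$$
Let $\mathbf e_i$ be the coordinate vectors, $q_i=Q^\tran\mathbf e_i$ and $z=Qy$. For $e=ij$,
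$$
B_ey=(y_j-z_i/2)\mathbf e_i+(y_i-z_j/2)\mathbf e_j-\tfrac12(y_iq_i+y_jq_j).
$$
Since $q_i$ is a probability vector, $\|q_i\|\le1$ and $\bar d_i\|q_i\|^2\le\bar d_i(1+\tau/n)/T_i\le2$. Hence $\|B_e\|\le3$, and by Cauchy--Schwarz
$$
\Big\|\sum_ea_e\sqrt{\sigma_e}B_e\Big\|_F\le\sqrt2\|a\|+\Big(\sum_i\bar d_i\|q_i\|^2\sum_ja_{ij}^2\Big)^{1/2}\le4\|a\|.
$$
So we may take $v=4$. Moreover,
\begin{equation}\label{eq:variance}
\sum_e\sigma_e\|B_ey\|^2\le\Big(1+\frac1s\Big)\sum_{i,j}p_{ij}(y_j-z_i/2)^2+(1+s)\|y\|^2.
\end{equation}

\emph{Step 2: the variance increases in at most one direction.} We claim that there is a unit vector $\xi$ such that, for all $y$,
\begin{equation}\label{eq:xi}
\Phi:=\sum_{i,j}p_{ij}(y_j-z_i/2)^2-y^\tran\bar Dy\le\frac{s^2}2\ip\xi y^2.
\end{equation}
With $\bar y=\frac1n\sum_iy_i$, we have
$$
\Phi=\sum_i\Big(\frac14\bar d_iz_i^2-z_i(\bar Ay)_i\Big),\qquad T_iz_i=(\bar Ay)_i+\tau\bar y.
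$$
If $\tau\le s^2$, then $\Phi\le\tau\sum_i(\bar yz_i-z_i^2)\le s^2n\bar y^2/4$, and we take $\xi=\one/\sqrt n$.

Otherwise all $\bar d_i\le s^2$ by \eqref{eq:facts}, so $\zeta=s^{-2}\tau\bar AT^{-1}\one$ lies in $[0,1]^n$. By Cauchy--Schwarz, $\bar d_iT_iz_i^2\le(\bar Ay)_i^2+\tau\bar d_i\bar y^2$. Therefore
\begin{align*}
\Phi\le\sum_i\frac\tau{T_i}\Big(\frac14\bar d_i\bar y^2-\bar y(\bar Ay)_i\Big)
&\le\frac{s^2}n\ip\one y\ip{\tfrac14\one-\zeta}y\\
&\le\frac{s^2}{4n}\ip{\tfrac54\one-\zeta}y^2.
\end{align*}
As $\|\frac54\one-\zeta\|^2\le2n$, the claim holds with $\xi$ proportional to $\frac54\one-\zeta$.

\emph{Step 3: the choice of $G$.} Let $G=(I+\xi\xi^\tran)/s$, so that $G^{-1}=s(I-\frac12\xi\xi^\tran)$. By duality, $\sum_e\sigma_e\ip\xi{B_ey}^2\le v^2\|y\|^2$. Together with \eqref{eq:variance} and \eqref{eq:xi}, this gives
$$
G^{-1}+\sum_e\sigma_eB_eGB_e\preceq sI+\Big(1+\frac1s\Big)\frac{\bar D}s+CI\preceq\Big(1+\frac Cs\Big)\beta T.
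$$
Now apply Lemma~\ref{lem:low} to $y=(\beta T)^{-1/2}x$, noting that $\|y\|^2\le\|x\|^2/s$.
\end{proof}

\subsection{Concentration of products}

The next lemma turns these mean square bounds into bounds on operator norms.

\begin{lemma}[Concentration of products]\label{lem:products}
Let $M=\bar LF\bar L$, where $F$ is a product of $k$ factors from $\{X,Z,\Theta,\bar L\}$. Suppose that every factor $Z$ in $M$ stands next to a factor $\bar L$. If $\kappa\le c_k$, then $\|M-\E M\|=o(1)$ with probability at least $1-n^{-10r}$.
\end{lemma}

\begin{proof}
By \eqref{eq:facts}, the entries of $Q$ and $Q^2$ are at most $\mu=2p/s^2+1/n$. We have $t\mu\le2\kappa^2\lambda\ee^{1-\lambda}+n^{-1/2}\log n$. Since $\lambda\le\log n$ and $n\ge\kappa^{-2}$,
\begin{equation}\label{eq:small}
\lambda^{C_k}t\mu=o(1)\quad\text{for any constant }C_k.
\end{equation}

\emph{Step 1: expansion.} Let $q$ be the smallest even integer with $q\ge11t$. Then
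$$
\|M-\E M\|^q\le\tr\prod_{j=1}^q\bar L^2(F_j-\E F_j),
$$
where the \emph{blocks} $F_j$ alternate between $F$ and $F^\tran$. Conjugation by $T^{1/2}$ replaces $\bar L$ by $Q$ and $X$ by $(\beta T)^{-1}W$, and fixes $Z$ and $\Theta$.

Draw a directed cycle with one arc for each of the $q$ factors $Q^2$ between the blocks, and one for each factor $Q$ or $(\beta T)^{-1}W$ inside them. For each factor $Z$ or $\Theta$, attach an outgoing pendant arc at the node where the factor occurs. The trace is a sum over all labelings of the nodes by $[n]$. A \emph{deterministic} arc contributes an entry of $Q$ or $Q^2$. Every other arc $u\to v$ is \emph{random} and contributes $W_{uv}/(\beta T_u)$. An arc coming from $\Theta$ has the extra factor $\beta\omega_u\le C\lambda/s$. Within each block, the product of the entries of $W$ is centered.

Call $\{u,v\}$ a \emph{random pair} if it carries a random arc. The expectation of the product of the $q$ centered monomials is at most $2^q\prod p_{uv}$ in absolute value, where the product runs over the distinct random pairs. It vanishes unless each random pair has distinct labels and carries at least two random arcs, and each block shares a random pair with another block. We keep only such labelings, and group them by their \emph{pattern}, the partition of the nodes into classes of equal labels.

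\emph{Step 2: one pattern.} Form a connected multigraph on the classes, with one edge for each deterministic arc and one for each random pair. Let $g$ be its rank. Deleting the $q$ edges that come from $Q^2$ leaves at most $q/2$ components, because each block is connected and meets another block. Hence $g\ge q/2$.

Suppose there are $f$ random pairs and $a$ random arcs, of which $a'$ come from $\Theta$. Put $m=a+a'-2f$. Choose a spanning tree made of arcs directed away from a root on the cycle, and let $f'$ of these arcs be random. We sum over the labels from the leaves to the root, using the following bounds.
\begin{itemize}
\item A deterministic tree arc gives at most $1$.
\item A random tree arc, together with its pair, gives $\sum_vp_{uv}/(\beta T_u)\le s$.
\item Each of the other $a-f'$ random arcs gives $1/(\beta T_u)\le1/s$.
\item Each of the other $f-f'$ random pairs gives at most $p\le\mu s^2$.
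\item Each of the other $g-(f-f')$ deterministic arcs gives at most $\mu$.
\end{itemize}
With the extra factors from $\Theta$, the exponent of $s$ is $f'-(a-f')+2(f-f')-a'=-m$. So the pattern contributes at most $n2^q(C\lambda)^{kq}\mu^gs^{-m}$.

\emph{Step 3: the number of patterns.} We encode a pattern by a closed walk that follows the cycle. A factor $(\beta T)^{-1}W$ is a step along its arc. A factor $\Theta$ is a step along its pendant arc and a step back. A deterministic arc is replaced by a path of three steps through two new vertices. Each factor $Z$ is assigned, once and for all, to an adjacent deterministic arc. If $Z$ precedes that arc, the walk steps out along the pendant arc and the three-step path starts at its tip. If $Z$ follows that arc, the path ends at the tip and the walk steps in along the pendant arc.

The walk has a fixed length $\ell\le3(k+1)q$ and visits each node at a fixed time, so its shape determines the pattern. Its rank is $g$, since each three-step path adds two vertices and three edges. Its excess is $m$, since the new edges are single and the $f$ random pairs are traversed $a+a'$ times in total, each at least twice. By Lemma~\ref{lem:count}, at most $C^\ell\ell^{g+m/2}$ patterns have given $g$ and $m$.

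\emph{Step 4: conclusion.} We have $\ell/s^2\le C_k\lambda$, and $\ell\mu\le1$ by \eqref{eq:small}. Summing over $q/2\le g\le\ell$ and $0\le m\le\ell$ gives
$$
\E\|M-\E M\|^q\le n\big(C_k\lambda^{C_k}\sqrt{t\mu}\big)^q.
$$
Since $n\ee^{-q}\le n^{-10r}$, Markov's inequality and \eqref{eq:small} complete the proof.
\end{proof}

\begin{corollary}[Powers of the linearized Laplacian]\label{cor:powers}
Let $U_j=Y_0^jZ\bar L$ and $\kappa\le c_k$. With probability at least $1-n^{-9r}$, for all $0\le j\le k$,
$$
\|U_j\|\le1+o(1),\qquad\|\Theta U_j\|+\|\Theta XU_j\|=o(1).
$$
\end{corollary}

\begin{proof}
Let $x$ be a deterministic unit vector. Since $\E Z_i^2\le1$, we have $\|U_0x\|_{L^2}\le1$. By Lemma~\ref{lem:Y0}, $\|U_jx\|_{L^2}\le1+o(1)$, while $\|\Theta U_jx\|_{L^2}$ and $\|\Theta XU_jx\|_{L^2}$ are $o(1)$. These are bounds on $\|\E U^\tran U\|^{1/2}$ for $U=U_j,\ \Theta U_j,\ \Theta XU_j$.

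Expanding $Y_0$, we can write each $U^\tran U$ as a combination, with coefficients in $[-1,1]$, of at most $C_k$ products of length at most $C_k$ to which Lemma~\ref{lem:products} applies. Hence $\|U^\tran U-\E U^\tran U\|=o(1)$ for all these $U$, outside an event of probability $C_kn^{-10r}\le n^{-9r}$.
\end{proof}

\section{The sharp constant, and proof of Theorem~\ref{thm:main}}\label{s:proof}

\subsection{There are no outliers}

\begin{proposition}[No outliers]\label{prop:sharp}
For each $\e\in(0,1)$ there is $\kappa_\e\in(0,1/2]$ with the following property. Let $\tau$ and $s$ be as in Section~\ref{s:linear}, with $\kappa\le\kappa_\e$. Outside an event of probability $n^{-9r}$,
$$
\|L(A_\tau)-\bar L\|\le(1+2\e)\beta\quad\text{on }\EE\cap\{d_*=s^2\}.
$$
\end{proposition}

\begin{proof}
Choose $k$ with $(1+2\e)^k\e\ge4$. We work on the intersection of $\EE\cap\{d_*=s^2\}$ with the event of Corollary~\ref{cor:powers}. By \eqref{eq:split},
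$$
Y:=\beta^{-1}(L(A_\tau)-\bar L)=N+E,\qquad N=RXR,\quad E=\beta^{-1}(R\bar LR-\bar L).
$$
Inequalities \eqref{eq:bethe} and \eqref{eq:tangent} give $\|N\|\le1+\e$. By \eqref{eq:dstar} we have $s/\delta\le\beta$, so the bound in Lemma~\ref{lem:degree} is at most $C\beta^2$. In particular, $\|Y\|\le C$.

\emph{Step 1: linearization.} Since $\beta Z_i=R_i^{-2}-1$, inequality \eqref{eq:omega} gives $|R_i-R_i^{-1}|\le|\Theta_i|$. Thus
\begin{equation}\label{eq:pointwise}
|R_i-1|+|1-R_i^{-1}|\le|\Theta_i|,\qquad\big|\beta^{-1}(R_i-1)+\tfrac12Z_i\big|\le|\Theta_iZ_i|.
\end{equation}
To check the second inequality, put $\rho=1/R_i$ and note that
$$
0\le R_i-1+\frac{\beta Z_i}2=\frac{(\rho-1)^2(\rho+2)}{2\rho}\le\frac{(\rho^2-1)^2}\rho=|R_i-R_i^{-1}|\,|\beta Z_i|.
$$
Let $E_0=-\frac12(U_0+U_0^\tran)$, so that $Y_0=X+E_0$. By \eqref{eq:R}, \eqref{eq:pointwise} and Lemma~\ref{lem:degree},
$$
\|E-E_0\|\le2\|\Theta U_0\|+C\beta=o(1).
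$$
Now $Y-Y_0=N(I-R^{-1})+(R-I)X+(E-E_0)$. So for $j\le k$,
$$
\|(Y-Y_0)U_j\|\le2\|\Theta U_j\|+\|\Theta XU_j\|+o(1)=o(1).
$$
The identity $Y^kU_0=U_k+\sum_{j<k}Y^{k-1-j}(Y-Y_0)U_j$ then yields
\begin{equation}\label{eq:nogrowth}
\|Y^kU_0\|\le1+o(1).
\end{equation}

\emph{Step 2: an outlier forces growth.} Suppose that $x$ is a unit eigenvector of $Y$ whose eigenvalue exceeds $1+2\e$ in absolute value. Then $|x^\tran Ex|\ge\e$. For small $\kappa_\e$, it follows that $\|U_0^\tran x\|\ge|x^\tran E_0x|\ge\e/2$. Hence
$$
\|Y^kU_0\|\ge\|U_0^\tran Y^kx\|\ge(1+2\e)^k\e/2\ge2.
$$
This contradicts \eqref{eq:nogrowth} if $\kappa_\e$ is small enough.
\end{proof}

\subsection{Uniformity in the regularization}

\begin{lemma}[Stability]\label{lem:stable}
Let $B$ and $B'$ be symmetric matrices with $0\le B\le B'$ entrywise. Suppose that the row sums of $B$ are positive, those of $B'-B$ are at most $1$, and those of $B'$ are at least $\delta$. Then $\|L(B')-L(B)\|\le3/\delta$.
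\end{lemma}

\begin{proof}
Let $D_B$ and $D_{B'}$ be the diagonal matrices of row sums, and let $J=D_B^{1/2}D_{B'}^{-1/2}$. Then $\|J\|\le1$, $\|I-J\|\le1/\delta$ and
$$
L(B')=JL(B)J+D_{B'}^{-1/2}(B'-B)D_{B'}^{-1/2}.
$$
The last term has norm at most $1/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove \eqref{eq:full} with $2\e$ in place of $\e$.

\emph{Integers $\tau\le n^2$.} In this case $d_*$ is an integer in $[0,n]$, or the smallest or largest expected degree. So there are at most $n^4$ possible pairs $(\tau,d_*)$. Apply Proposition~\ref{prop:sharp} to each pair with $\sqrt{d_*}\ge K/\kappa_\e$. For the other pairs, Proposition~\ref{prop:crude} bounds the deviation by $C_\e K/\delta$. Thus \eqref{eq:full} holds for all these $\tau$, outside an event of probability $3n^{-10r}+n^{4-9r}\le n^{-r}$.

\emph{Real $\tau\le n^2$.} By Lemma~\ref{lem:stable}, rounding $\tau$ up changes the left side of \eqref{eq:full} by at most $6/\delta$. The right side is non-increasing in $\tau$.

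\emph{The range $\tau\ge n^2$.} Let $\Pi=\one\one^\tran/n$. Expanding
$$
L(A_\tau)=(I+D/\tau)^{-1/2}(\Pi+A/\tau)(I+D/\tau)^{-1/2},
$$
and likewise $\bar L$, we obtain
$$
\Big\|\tau\big(L(A_\tau)-\bar L\big)-W+\tfrac12\big((D-\bar D)\Pi+\Pi(D-\bar D)\big)\Big\|\le Cn^2/\tau\le C.
$$
So $\tau$ times the left side of \eqref{eq:full} exceeds its value at $\tau=n^2$ by at most $C$, while $\tau$ times the right side is non-decreasing. The error $C/\tau\le2C/\delta$ is absorbed in the last term of \eqref{eq:full}.

\emph{Loops.} Finally, allow $p_{ii}>0$. The bound is trivial for $\delta\le2$, so let $\delta>2$. By Lemma~\ref{lem:stable}, deleting the diagonals of $A$ and $\bar A$ changes the left side by at most $6/\delta$. It lowers $d_-$ by at most one and does not raise $d_+$. So the last term at most doubles. The maximum in \eqref{eq:full}, which is at most $2$, grows by a factor of at most $\delta/(\delta-1)$, hence by at most $4/\delta$. Enlarging $C_\e$ completes the proof.
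\end{proof}

\section{Proofs of Proposition~\ref{prop:opt} and Corollary~\ref{cor:community}}\label{s:last}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
(i) For each fixed $k$, with high probability $G(n,a/n)$ has a component that is a star with $k$ leaves \cite{ER}. The corresponding principal submatrix of $L(A_\tau)-\bar L$ has norm $\sqrt{k/((k+\tau)(1+\tau))}+o(1)$ as $n\to\infty$. Let $k$ grow.

(ii) Here $\bar L$ has rank one, so the second term in \eqref{eq:split} has rank at most two. With high probability all degrees are $(1+o(1))d$. By the semicircle law for $W/\sqrt d$ \cite{TVW}, the third largest eigenvalue of $W$ is at least $(2-o(1))\sqrt d$. The claim follows from the min-max principle.

(iii) Let $k=\lfloor K\rfloor\le n/2$. Take $\lfloor n/k\rfloor$ disjoint groups of $k$ vertices. Put $p_{ij}=p/2$ for distinct vertices in the same group, and $p_{ij}=0$ otherwise. The groups are independent, and each spans a clique with probability at least $\ee^{-\lambda K^2/2}=n^{-r/2}$. For $r=1$ we have $k\le\sqrt{\log n}$, so a clique appears with probability tending to one. If $x$ is the normalized indicator of such a clique, then
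\begin{equation}\label{eq:clique}
x^\tran(L(A_\tau)-\bar L)x=\Big(1-\frac kn\Big)\frac{\tau(1-p/2)(k-1)}{(\tau+k-1)(\tau+(k-1)p/2)}\ge\frac{k-1}{12\tau},
\end{equation}
where we used $k\le\tau$. Finally, $k-1\ge K/3$.
\end{proof}

\begin{remark}[Expected degrees are not enough]
Take $p=1$ and $\tau=k$ in the last construction, with $k\ge2$ fixed and $n\to\infty$. All expected degrees are below $k$, yet \eqref{eq:clique} gives a deviation of at least $1/24$ with high probability. So $d$ cannot be replaced by the maximal expected degree in \eqref{eq:CHL} or in Theorem~\ref{thm:main}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:community}]
The matrix $\bar L$ is a sum of three positive semidefinite matrices of rank one. Their ranges are spanned by $T^{-1/2}\theta$, $T^{-1/2}\one$ and $\bar v$. The first two vectors are orthogonal to $\bar v$, because the communities have the same weights. So $\bar v$ is an eigenvector of $\bar L$, and by Jensen's inequality its eigenvalue is
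$$
\frac\psi{n\bar\theta}\sum_i\frac{\theta_i^2}{\theta_i+\tau}\ge\frac{\psi\bar\theta}{\bar\theta+\tau}\ge\frac\psi3.
$$
Theorem~\ref{thm:main}, applied with $\e=1/2$, gives $\Delta:=\|L(A_\tau)-\bar L\|\le C'K/\sqrt{\bar\theta}$. By Weyl's inequality, all eigenvalues of $L(A_\tau)$ except the three largest lie in $[-\Delta,\Delta]$. Let $P$ be the projection onto the span of their eigenvectors. Then
$$
\frac\psi3\|P\bar v\|\le\|P\bar L\bar v\|\le\|PL(A_\tau)\|+\Delta\le2\Delta.
$$
Hence $\|P\bar v\|\le6C'K/(\psi\sqrt{\bar\theta})\le\e$.
\end{proof}

\end{document}
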